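\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{main}{Main Theorem}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{notn}[equation]{Notation}
\newtheorem{assump}[equation]{Assumption}
\newtheorem{rmk}[equation]{Remark}
\newtheorem*{conv}{Convention}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\Fp}{\underline{\mathbb{F}}_p}
\newcommand{\RO}{\mathrm{RO}}
\newcommand{\Th}{\mathsf{Th}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\Pop}{\mathrm{P}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\Sop}{\mathfrak{S}}
\newcommand{\Fam}{\mathscr{F}}
\newcommand{\res}{\mathsf{res}}
\newcommand{\sm}{\wedge}
\newcommand{\rto}{\rightsquigarrow}
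\newcommand{\sfb}{\mathsf{b}}
\newcommand{\sfc}{\mathsf{c}}
\newcommand{\sfx}{\mathsf{x}}
\newcommand{\tu}{\widetilde{u}}

\title{A short construction of equivariant Steenrod operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bhattacharya, Waugh, Zeng and Zou proved that an Eulerian sequence for an equivariant ring spectrum determines a stable cohomology operation, and deduced that genuine Steenrod operations exist for every finite group. We give short proofs of both theorems. Stability is reduced to two identities between maps of spaces. The sequences needed for the application, and their restrictions to subgroups, are read off from one Gysin sequence.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Steenrod's operations \cite{St,SE} can be constructed by raising a cohomology class to a symmetric power and expanding the result over the cohomology of a classifying space. Voevodsky \cite{V} carried this out in motivic cohomology, and the calculations of Hu and Kriz \cite{HK} make it possible for the group of order $2$. For a general finite group $G$ there are two obstacles. The classical operations need not lift in integer degrees \cite{Car} (see \cite{Pan} for recent calculations), and the cohomology of the equivariant classifying space need not have a basis in which to expand.

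In 2025, Bhattacharya, Waugh, Zeng and Zou \cite{BWZZ} overcame both obstacles. They work in representation degrees, and in place of a basis they use an \emph{Eulerian sequence}: a sequence of homology classes, each of which is the cap product of the next with an Euler class (Definition~\ref{defn:euler}). In this paper we give a simpler proof of their main result, with their hypotheses or weaker ones.

\begin{main}[{\cite[Main Theorem 1]{BWZZ}}]\label{main1}
Under Assumption~\ref{assump}, every $V$-stable $R$-Eulerian sequence $\chi$ determines a natural operation
\[
\Sop^\chi\colon R^{\star}(X)\longrightarrow R^{\star+\|\chi\|}(X),\qquad \star\in\RO(G,V),
\]
on $G$-spaces $X$, such that $\Sop^\chi\sigma_V=\sigma_V\Sop^\chi$. The operation is additive. If $V$ contains every irreducible representation, it is induced by a map of $G$-spectra $R\to\Sigma^{\|\chi\|}R$.
\end{main}

We also simplify the application to Bredon cohomology. Fix a prime $p$, let $\rho_G$ be the regular representation, and put $N_G=(p-1)\rho_G$.

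\begin{main}[{\cite[Main Theorem 2]{BWZZ}}]\label{main2}
For every finite group $G$, integer $k\geq0$ and homomorphism $\lambda\colon G\to C_p$, there are Eulerian sequences which define maps of $G$-spectra
\[
\Pop^{kN_G}_\lambda\colon H\Fp\to\Sigma^{kN_G}H\Fp,
\qquad
\Pop^{kN_G+1}\colon H\Fp\to\Sigma^{kN_G+1}H\Fp.
\]
\end{main}

At $p=2$ these are the operations $\Sq^{k\rho_G}_\lambda$ and $\Sq^{k\rho_G+1}$ of \cite{BWZZ}. At odd primes, the degrees listed there are those with $k|G|$ even. The next theorem shows that in all of these cases the operations are nonzero lifts of classical ones.

\begin{main}[{\cite[Main Theorem 3]{BWZZ}}]\label{main3}
If $K\subset G$ has index $m$, then
\[
\res_K\Pop^{kN_G}_\lambda=\Pop^{mkN_K}_{\lambda|K},
\qquad
\res_K\Pop^{kN_G+1}=\Pop^{mkN_K+1}.
\]
For the trivial group, the two operations of index $k$ are $\Sq^k$ and $\Sq^{k+1}$ when $p=2$. When $p$ is odd and $k=2i$, they are unit multiples of the classical $\Pop^i$ and $\beta\Pop^i$.
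\end{main}

The proof of stability in \cite[\S4]{BWZZ} checks a diagram of sixteen squares. We define the power operations by recursion on the degree, so that no compatibility of Thom classes has to be checked, and we work in a category where cap and slant products are compositions, so that the multiplication of $R$ need not be tracked. What is left is the calculation in Lemma~\ref{lem:susp} and one substitution. The underlying principle, that suspension multiplies a total power by an Euler class, is classical \cite{SE,BMMS,V} and also drives the proof in \cite{BWZZ}. Related descriptions of stable operations are given by Glasman and Lawson \cite{GL} and, for $G=C_2$, by Wilson \cite{W}.

The sequences of Main Theorem~\ref{main2} are found in \cite[\S7]{BWZZ} by means of two spectral sequences, the orientation theory of \cite{BZ}, equivariant Poincar\'e duality, and an analysis of transfers and geometric fixed points. We keep the projective and lens spaces of that argument, but use none of these tools. An elementary fact about connective spectra (Lemma~\ref{lem:conn}) supplies both the Thom class and the two homology groups of a lens space that matter. The Gysin sequence then produces the Eulerian sequences for all primes at once. We do not revisit the Cartan formula, the composition law, or the fourth main theorem of \cite{BWZZ} (see Remark~\ref{rmk:geo}).

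\begin{notn}
We use the following throughout.
\begin{itemize}
\item $G$ is a finite group and $V$ is a $G$-representation containing a trivial line.
\item $\RO(G,V)$ is the subgroup of $\RO(G)$ generated by the summands of $V$.\footnote{It is called a subring in \cite{BWZZ}, but these are the degrees on which the operations are constructed there. The remaining degrees form a union of cosets, on which one may extend by zero.}
\item $\sigma_V$ is the suspension isomorphism, and $\res_K$ is restriction to $K\subset G$.
\end{itemize}
\end{notn}

\begin{conv}
All $G$-spectra are genuine. Spaces have $G$-CW type, based spaces are identified with their suspension spectra, and (co)homology is reduced. The name of an object also denotes its identity map. We suppress the symmetry isomorphisms that move a smash factor past one playing a different role. Copies of the same sphere stay in order, with the newest first, so no signs arise.
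\end{conv}

\subsection*{Organization of the paper}
Section~\ref{sec:power} sets up power operations and computes their value on a suspension. Section~\ref{sec:euler} proves Main Theorem~\ref{main1}. Section~\ref{sec:new} proves Main Theorems~\ref{main2} and~\ref{main3}.

\section{Extended powers and shifted power operations}\label{sec:power}

\subsection{Maps with coefficients in a ring spectrum}
Let $R$ be a homotopy commutative ring $G$-spectrum.

\begin{defn}
An {\bf $R$-map} $Y\rto Z$ is a homotopy class of $G$-maps $Y\to Z\sm R$. Two $R$-maps are composed, or smashed, by composing or smashing representatives and then multiplying the two copies of $R$.
\end{defn}

This is the Kleisli category \cite{Kl} of free $R$-modules. It is symmetric monoidal, ordinary maps give $R$-maps through the unit, and smashing with a sphere $S^\alpha$ is bijective on $R$-maps. A class in $R^\alpha(X)$ is an $R$-map $X\rto S^\alpha$, a class in $R_\alpha(X)$ is an $R$-map $S^\alpha\rto X$, and $\sigma_Vx=S^V\sm x$.

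Let $B$ be a $G$-space with diagonal $\Delta\colon B_+\to B_+\sm B_+$. The cap product of $b\in R_{N+\alpha}(B_+)$ with $e\in R^N(B_+)$ is defined by
\begin{equation}\label{eq:cap}
S^N\sm(b\frown e)=(e\sm B_+)\circ\Delta\circ b .
\end{equation}
The slant product of $y\in R^\star(B_+\sm X)$ with $b$ is $y\circ(b\sm X)$.

\subsection{Extended powers}
Fix a homomorphism $\kappa\colon\Pi\to\Sigma_n$ and a family $\Fam$ of subgroups of $G\times\Pi$ whose members meet $\Pi$ inside $\ker\kappa$. Let $\tau$ be the standard $(n-1)$-dimensional representation of $\Sigma_n$, pulled back to $\Pi$.

\begin{notn}
We write
\[
B=E\Fam/\Pi,\qquad DY=E\Fam_+\sm_\Pi Y^{\sm n},\qquad N=(n-1)V.
\]
We let $\gamma$ be the bundle $E\Fam\times_\Pi(V\otimes\tau)\to B$, with zero section $z\colon B_+\to\Th(\gamma)$. As usual, the extended power of a spectrum is derived, and $D$ commutes with $\Sigma^\infty$ (see \cite[Appendix B]{HHR}).
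\end{notn}

\begin{assump}\label{assump}
We are given a map $\theta\colon DR\to R$ and a class $\tu\in R^N(\Th(\gamma))$. We put $e=\tu\circ z\in R^N(B_+)$.
\end{assump}

\begin{rmk}
In \cite{BWZZ}, $R$ is a homotopy algebra over an $\mathcal N_\infty$-operad $\mathcal O$, the family $\Fam$ is contained in the pullback of the isotropy family of $\mathcal O(n)$, and $\gamma$ is $R$-oriented. The structure map of $R$ provides $\theta$, the Thom class provides $\tu$, and $e$ is the Euler class. So Assumption~\ref{assump} covers that setting.
\end{rmk}

The diagonal of $E\Fam$ induces a natural coassociative map $\partial\colon D(Y\sm Z)\to DY\sm DZ$. For a based $G$-space $X$, define
\[
\delta_X\colon B_+\sm X\to DX,\qquad [b]\sm x\mapsto[b;x,\dots,x].
\]
We need two identities between maps of spaces. First,
\begin{equation}\label{eq:diag}
\partial\circ\delta_{Y\sm X}=(\delta_Y\sm\delta_X)\circ(\Delta\sm Y\sm X),
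\end{equation}
since both sides send $[b]\sm y\sm x$ to $[b;y,\dots,y]\sm[b;x,\dots,x]$. Second, $V^{\oplus n}$ is the sum of its diagonal and $V\otimes\tau$. This identifies $DS^V$ with $S^V\sm\Th(\gamma)$ and $\delta_{S^V}$ with $S^V\sm z$. Hence the $R$-map $u=S^V\sm\tu\colon DS^V\rto S^V\sm S^N$ satisfies
\begin{equation}\label{eq:euler}
u\circ\delta_{S^V}=S^V\sm e.
\end{equation}

\subsection{Shifted power operations}

\begin{defn}\label{defn:power}
Define $\theta_t\colon D(S^{tV}\sm R)\rto S^{tV}\sm S^{tN}$ for $t\geq0$ by
\[
\theta_0=\theta,\qquad \theta_{t+1}=(u\sm\theta_t)\circ\partial .
\]
The {\bf total power} of a class $x\colon X\to S^{tV}\sm R$ is
\[
\Pow(x)=\theta_t\circ Dx\circ\delta_X\colon B_+\sm X\rto S^{tV}\sm S^{tN}.
\]
\end{defn}

\begin{rmk}\label{rmk:closed}
Since $\partial$ is coassociative, $\theta_t=\bigl((S^{tV}\sm\tu^{\,t})\sm\theta\bigr)\circ\partial$, where $\tu^{\,t}\in R^{tN}(\Th(t\gamma))$ is the product of $t$ copies of $\tu$. Thus $\Pow(x)$ is the class denoted $\delta^*\Pow^{\Fam}_{tV}(x)$ in \cite{BWZZ}.
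\end{rmk}

\begin{lem}\label{lem:susp}
For every $x\in R^{tV}(X)$,
\[
\Pow(\sigma_Vx)=S^V\sm\bigl((e\sm\Pow(x))\circ(\Delta\sm X)\bigr).
\]
\end{lem}

\begin{proof}
Apply in turn the naturality of $\partial$, \eqref{eq:diag} and \eqref{eq:euler}:
\begin{align*}
(u\sm\theta_t)\circ\partial\circ D(S^V\sm x)\circ\delta_{S^V\sm X}
&=\bigl(u\sm(\theta_t\circ Dx)\bigr)\circ\partial\circ\delta_{S^V\sm X}\\
&=\bigl((u\circ\delta_{S^V})\sm\Pow(x)\bigr)\circ(\Delta\sm S^V\sm X)\\
&=S^V\sm\bigl((e\sm\Pow(x))\circ(\Delta\sm X)\bigr).\qedhere
\end{align*}
\end{proof}

\section{Eulerian sequences and their cohomology operations}\label{sec:euler}

The following notion, and the formula for the associated operation, are due to \cite{BWZZ}.

\begin{defn}\label{defn:euler}
A {\bf $V$-stable $R$-Eulerian sequence} of {\bf degree} $\|\chi\|=d$ is a sequence $\chi=(\sfx_0,\sfx_1,\dots)$ of classes $\sfx_t\in R_{tN-d}(B_+)$ with
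\[
\sfx_{t+1}\frown e=\sfx_t,\qquad \sfx_0\frown e=0.
\]
For $x\in R^{tV}(X)$, define $\Sop^\chi(x)\colon S^{-d}\sm X\rto S^{tV}$ by the slant product
\begin{equation}\label{eq:op}
S^{tN}\sm\Sop^\chi(x)=\Pow(x)\circ(\sfx_t\sm X).
\end{equation}
This is a class in $R^{tV+d}(X)$, natural in $X$.
\end{defn}

\begin{prop}\label{prop:stable}
If $x\in R^{tV}(X)$, then $\Sop^\chi(\sigma_Vx)=\sigma_V\Sop^\chi(x)$.
\end{prop}

\begin{proof}
By \eqref{eq:cap}, we have $(e\sm B_+)\circ\Delta\circ\sfx_{t+1}=S^N\sm\sfx_t$. Substituting this in Lemma~\ref{lem:susp} gives
\[
\Pow(\sigma_Vx)\circ(\sfx_{t+1}\sm S^V\sm X)=S^V\sm S^N\sm\bigl(\Pow(x)\circ(\sfx_t\sm X)\bigr).
\]
Now use \eqref{eq:op} on both sides and cancel $S^{(t+1)N}$.
\end{proof}

It remains to pass from the degrees $tV$ to all of $\RO(G,V)$, which is formal.

\begin{proof}[\bf Proof of Main Theorem~\ref{main1}]
Regard $R$ and $\Sigma^dR$ as spectra indexed on the universe $V^{\oplus\infty}$. This does not change the cohomology of spaces that they represent in degrees from $\RO(G,V)$. Let $R_t=\Omega^\infty(S^{tV}\sm R)$, with tautological class $\iota_t\in R^{tV}(R_t)$. In this universe $R$ is the mapping telescope of the spectra $S^{-tV}\sm R_t$ \cite[Chapter I]{LMS}.

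The structure map $S^V\sm R_t\to R_{t+1}$ pulls $\iota_{t+1}$ back to $\sigma_V\iota_t$. By naturality and Proposition~\ref{prop:stable}, the maps
\[
\Sop^\chi(\iota_t)\colon S^{-tV}\sm R_t\longrightarrow\Sigma^dR
\]
are therefore compatible up to homotopy, and they extend to a map $f\colon R\to\Sigma^dR$. Composition with $f$ is natural and additive, and commutes with $\sigma_W$ for every finite-dimensional $W\subset V^{\oplus\infty}$. It agrees with \eqref{eq:op} on $\iota_t$, hence on every class of degree $tV$. Any class with degree in $\RO(G,V)$ suspends to one of degree $tV$, so the operation on spaces does not depend on the choice of $f$. Finally, if $V$ contains every irreducible representation, the universe is complete and $f$ is a map of genuine $G$-spectra.
\end{proof}

\section{Steenrod operations for all finite groups}\label{sec:new}

\begin{notn}
In this section:
\begin{itemize}
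\item $R=H\Fp$. We write $H^G_\star$ and $H_G^\star$ for its homology and cohomology, and $H_*$ and $H^*$ for underlying mod $p$ homology and cohomology.
\item $n=p$ and $\Pi=C_p\subset\Sigma_p$, so that $\Pi$ acts freely on $\tau\smallsetminus0$.
\item $V=\rho=\rho_G$, so that $N=N_G$. We write $|N|$ for its dimension.
\item $\Fam$ consists of the graphs of homomorphisms $\phi\colon K\to C_p$ with $K\subset G$. Thus $B=B_GC_p$, with underlying space $BC_p$.
\end{itemize}
\end{notn}

The spectrum $R$ is modeled by the commutative orthogonal ring spectrum $W\mapsto\FF_p[S^W]$ \cite{dS,Sch}. Its multiplication gives $\theta$, compatibly with restriction to subgroups. When $p$ is odd, fix invariant complex structures on $\tau$ and $\mathbb R^{p-1}$. They orient $\rho\otimes\tau$ and $N=\rho\otimes\mathbb R^{p-1}$, and the group actions preserve these orientations. When $p=2$ no orientations are needed.

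The property of $\rho$ that we use is that for every $\phi\colon K\to C_p$,
\begin{equation}\label{eq:rep}
\rho\otimes\phi^*\tau\cong N\quad\text{as $K$-representations.}
\end{equation}
Indeed, the two sides have the same dimension, and their characters vanish away from the identity.

\subsection{Detection by restriction}
A $G$-spectrum $Y$ is {\bf connective} if $\pi_i^KY=0$ for all $i<0$ and all $K$. Suspension spectra are connective.

\begin{lem}\label{lem:conn}
If $Y$ is connective, then $H^i_G(Y)=0$ for $i<0$, and restriction is an isomorphism $H^0_G(Y)\to H^0(Y)^G$.
\end{lem}

\begin{proof}
Since $R$ is an Eilenberg--Mac Lane spectrum, the negative groups vanish and $H^0_G(Y)=\operatorname{Hom}(\underline\pi_0Y,\Fp)$. The restrictions of $\Fp$ are identities, so a map of Mackey functors to $\Fp$ is determined by its value at the free orbit. That value is a $G$-invariant homomorphism $h\colon\pi_0Y\to\FF_p$, that is, an element of $H^0(Y)^G$. Conversely, given $h$, compose it with restriction to the trivial group on each $\pi_0^KY$. The resulting maps commute with restrictions and conjugations, and with transfers by the double coset formula.
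\end{proof}

\begin{lem}\label{lem:thom}
For $t\geq1$, the ordinary Thom class of $t\gamma$ has a unique lift to $H^{tN}_G(\Th(t\gamma))$. Cap product with the lift is an isomorphism
\[
H^G_{\star}(\Th(t\gamma))\longrightarrow H^G_{\star-tN}(B_+).
\]
\end{lem}

\begin{proof}
By \eqref{eq:rep}, a cell $G/K\times D^j$ of $B$ contributes $G/K_+\sm S^j\sm S^{tN}$ to the Thom space. So $Y=S^{-tN}\sm\Th(t\gamma)$ is connective. The group $H^0(Y)\cong\FF_p$ is spanned by the ordinary Thom class, which is $G$-invariant because $G$ preserves orientations. Lemma~\ref{lem:conn} gives the unique lift.

On the fiber over a $K$-fixed point, the lift gives an element of $H^0_K(S^0)=\FF_p$. This element has nonzero restriction, so it is a unit. The cap product is therefore an isomorphism on each cell, and hence on $B$ by induction over skeleta.
\end{proof}

We take $\tu$ to be the lift for $t=1$. By uniqueness the lift for $t\gamma$ is $\tu^{\,t}$, so the Euler class of $t\gamma$ is $e^t$.

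For $t\geq1$, let $M$ be the quotient of the unit sphere $S(t\rho\otimes\tau)$ by $C_p$. It is a projective or lens space of dimension $t|N|-1$.

\begin{lem}\label{lem:lens}
We have $H^G_{tN}(M_+)=0$, and restriction is an isomorphism
\[
H^G_{tN-1}(M_+)\longrightarrow H_{t|N|-1}(M_+)\cong\FF_p.
\]
\end{lem}

\begin{proof}
A $K$-fixed point of $M$ lifts to a unit vector fixed by the graph of some $\phi\colon K\to C_p$. By \eqref{eq:rep}, it follows that $\dim M^K\leq\dim(tN)^K-1$. The closed smooth $G$-manifold $M$ is a finite $G$-CW complex \cite{Ill}, and each of its cells $G/K\times D^j$ must then have $j\leq\dim(tN)^K-1$.

Let $M^\vee$ be the Spanier--Whitehead dual of $M_+$. Since orbits are self-dual, $Y=S^{tN-1}\sm M^\vee$ is a finite extension of the spectra $G_+\sm_KS^{tN-1-j}$. By the bound on $j$, each exponent is an actual $K$-representation, so $Y$ is connective. Now
\[
H^i_G(Y)=H^G_{tN-1-i}(M_+),
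\]
and $G$ acts trivially on $H^0(Y)$ because it preserves orientations. Apply Lemma~\ref{lem:conn} with $i=-1$ and $i=0$.
\end{proof}

\subsection{The Gysin sequence}

\begin{thm}\label{thm:gysin}
For $t\geq1$, the following maps are isomorphisms:
\begin{enumerate}
\item the cap product $-\frown e^t\colon H^G_{tN}(B_+)\to H^G_0(B_+)$;
\item the restriction $H^G_{tN-1}(B_+)\to H_{t|N|-1}((BC_p)_+)\cong\FF_p$.
\end{enumerate}
\end{thm}

\begin{proof}
All isotropy groups of $S(t\rho\otimes\tau)$ lie in $\Fam$, so the projection from $E\Fam\times S(t\rho\otimes\tau)$ to this sphere is a $(G\times C_p)$-equivalence. Hence the sphere bundle of $t\gamma$ is $G$-equivalent to $M$, and there is a cofiber sequence $M_+\to B_+\to\Th(t\gamma)$. By Lemma~\ref{lem:thom} it gives an exact sequence
\begin{multline*}
H^G_{tN}(M_+)\to H^G_{tN}(B_+)\xrightarrow{\ \frown e^t\ }H^G_0(B_+)\\
\to H^G_{tN-1}(M_+)\xrightarrow{\ j\ }H^G_{tN-1}(B_+)\to H^G_{-1}(B_+).
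\end{multline*}
The first group vanishes by Lemma~\ref{lem:lens}, and the last by connectivity. So $-\frown e^t$ is injective and $j$ is surjective.

The underlying nonequivariant map of $j$ is surjective for the same reason. It is a map $\FF_p\to\FF_p$, so it is bijective. By Lemma~\ref{lem:lens}, the composite of $j$ with restriction is then bijective. Therefore $j$ is an isomorphism, which proves (2). Since $j$ is injective, exactness proves (1).
\end{proof}

\subsection{The operations and their restrictions}

\begin{proof}[\bf Proof of Main Theorem~\ref{main2}]
The graph of $\lambda$ has contractible fixed set in $E\Fam$. Any point of that set maps to a $G$-fixed point of $B$, whose class we call $\sfb_{0,\lambda}\in H_0^G(B_+)$. By Theorem~\ref{thm:gysin}(1) there are unique classes
\[
\sfb_{t,\lambda}\in H^G_{tN}(B_+)\qquad\text{with}\qquad\sfb_{t,\lambda}\frown e^t=\sfb_{0,\lambda}.
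\]
Uniqueness gives $\sfb_{t+1,\lambda}\frown e=\sfb_{t,\lambda}$. Moreover $\sfb_{0,\lambda}\frown e$ lies in $H^G_{-N}(B_+)$, which vanishes because $N$ contains a trivial line.

Next let $w\in H^{p-1}((BC_p)_+)$ be the ordinary Euler class of $\tau$. It is a unit multiple of a power of the polynomial generator, so $-\frown w$ is an isomorphism onto each homology group of $BC_p$ in nonnegative degree. Once and for all, choose generators
\[
\bar\sfc_s\in H_{s(p-1)-1}((BC_p)_+),\quad s\geq1,\qquad\text{with}\qquad\bar\sfc_{s+1}\frown w=\bar\sfc_s.
\]
For $t\geq1$, let $\sfc_t\in H^G_{tN-1}(B_+)$ be the lift of $\bar\sfc_{t|G|}$ given by Theorem~\ref{thm:gysin}(2), and put $\sfc_0=0$. Since $e$ restricts to $w^{|G|}$, that theorem gives $\sfc_{t+1}\frown e=\sfc_t$ for $t\geq1$. The same holds for $t=0$ because $H^G_{-1}(B_+)=0$.

Put $\sfb_{t,\lambda}=0$ and $\sfc_t=0$ for $t<0$. Then
\[
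(\sfb_{t-k,\lambda})_{t\geq0}\qquad\text{and}\qquad(\sfc_{t-k})_{t\geq0}
\]
are $\rho$-stable Eulerian sequences of degrees $kN$ and $kN+1$. Main Theorem~\ref{main1} turns them into the maps $\Pop^{kN}_\lambda$ and $\Pop^{kN+1}$.
\end{proof}

\begin{proof}[\bf Proof of Main Theorem~\ref{main3}]
Identify $\res_K\rho_G$ with $m\rho_K$. The space $B$ restricts to $B_KC_p$, and the bundle $\gamma$ to $m$ copies of the corresponding bundle for $K$. By the uniqueness in Lemma~\ref{lem:thom}, $\tu$ restricts to $\tu^{\,m}$. Hence $e$ restricts to $e^m$, and by Remark~\ref{rmk:closed}, $\theta_t$ restricts to $\theta_{mt}$. Theorem~\ref{thm:gysin} for $K$ now gives
\[
\res_K\sfb_{t,\lambda}=\sfb_{mt,\lambda|K},\qquad\res_K\sfc_t=\sfc_{mt}.
\]
So formula \eqref{eq:op} for $G$ and index $k$ restricts to the same formula for $K$ and index $mk$.

It follows that the two sides of each asserted equality agree on every stage $S^{-t\rho_G}\sm R_t$ of the telescope for $R$. The theory $H_K^\star$ is the $\FF_p$-linear dual of Bredon homology with coefficients in the dual Mackey functor, so it takes telescopes to inverse limits. Thus the two maps of spectra are homotopic. The case $K=G$ shows that the maps of Main Theorem~\ref{main2} involve no choice of extension.

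Finally let $G$ be trivial, and let $x$ have degree $t$. The class $\theta_t\circ Dx$ restricts to $\pm x^{\times p}$ on $X^{\sm p}$. This determines it on the universal example $X=K(\FF_p,t)$, so $\Pow(x)$ is Steenrod's total power up to sign. We recall its expansion from \cite[Chapter VII]{SE}. For $p=2$ it is $\sum_iw^{t-i}\times\Sq^ix$. For $p$ odd, its coefficients on the generators of $H^*(BC_p)$ in degrees $(t-2i)(p-1)$ and $(t-2i)(p-1)-1$ are unit multiples of $\Pop^ix$ and $\beta\Pop^ix$. Taking $t$ large and slanting with the generators $\sfb_{t-k,\lambda}$ and $\sfc_{t-k}$ gives the stated operations.
\end{proof}

\begin{rmk}
The units in Main Theorem~\ref{main3} can be removed by rescaling each operation by a unit depending only on its underlying degree. This does not affect the restriction formulas. By Theorem~\ref{thm:gysin}, our sequences are those of \cite[\S7]{BWZZ} up to the choice of generators, except that only every second term is used there when $p$ and $|G|$ are both odd.
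\end{rmk}

\begin{rmk}\label{rmk:geo}
Main Theorem 4 of \cite{BWZZ} concerns a modified geometric fixed-point map $\widetilde\varphi^K$ and plays no part above. Its clause asserting vanishing when $\lambda^K=0$ needs amendment. For $p=2$, $G=K=C_2$ and $\lambda$ the sign character, formula \eqref{eq:op} gives $\Sq^0_\lambda(1)=1$ in $H^0_G(S^0)$, and $\widetilde\varphi^K(1)=1\neq0$.
\end{rmk}

\end{document}
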